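\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\newcommand{\cb}{\mathcal{B}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\wT}{\widetilde{T}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}
\title{An elementary look through the topological lens}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The topological lens $\wT$ of a measure-preserving automorphism $T$ is the
action of $T\times T$ on the compact space of self-couplings of the measure.
Glasner, Lema\'nczyk and Weiss proved that: (i) weak mixing of $T$ is equivalent
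to transitivity, and to topological weak mixing, of $\wT$; (ii) the topological
entropy of $\wT$ is $0$ or $\infty$ according as the entropy of $T$ is zero or
positive; (iii) the lens of a $K$-system is chaotic in the sense of Devaney.
We give short direct proofs. One gluing lemma yields (i) and (iii), and (ii)
comes from a prediction argument and a Riesz product. The theorems of Sinai and
Ornstein, quasi-factors and the variational principle are not used.
\end{abstract}

\tableofcontents

\section*{Introduction}

Ergodic theory and topological dynamics share much of their vocabulary, and one
way to compare them is to build a topological system canonically from a
measure-preserving one. Let $T$ be an automorphism of a standard probability
space $(X,\cb,\mu)$, and let $C_2(\mu)$ be the compact convex set of
\emph{couplings}, that is, of probability measures on $X\times X$ whose two
marginals are $\mu$. In \cite{GLW} Glasner, Lema\'nczyk and Weiss studied the
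homeomorphism
$$
\wT\rho=(T\times T)_*\rho,\qquad \rho\in C_2(\mu),
$$
which they named the \emph{topological lens} of $T$. The three results announced
in their abstract form the following theorem. We do not assume that $T$ is
ergodic.

\begin{Th}[\cite{GLW}]\label{main}\
\begin{enumerate}
\item[(i)] Weak mixing of $T$, topological transitivity of $\wT$ and topological
weak mixing of $\wT$ are equivalent.
\item[(ii)] If $h(T)=0$ then $\htop(\wT)=0$. If $h(T)>0$ then
$\htop(\wT)=\infty$.
\item[(iii)] If $T$ is a $K$-automorphism then the lens is a $P$-system: it is
transitive and its periodic points are dense.
\end{enumerate}
\end{Th}

The original proofs draw on several theories. Part (i) uses approximation of
couplings by interval exchanges in one direction, and weak almost periodicity of
the lens of the Kronecker factor in the other. The zero entropy half of (ii) goes
through the variational principle and the de Finetti--Hewitt--Savage description
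of quasi-factors. The positive entropy half uses Sinai's factor theorem, and
(iii) uses Ornstein's refinement of that theorem.

The present note proves Theorem~\ref{main} using only the basic properties of
entropy and of weak mixing (for which see \cite{Wa}) and the reverse martingale
theorem. There are three arguments.

The first is a gluing lemma: on two nearly independent partitions a coupling can
be prescribed at will, exactly on one and approximately on the other. One
application gives (i). Repeated application, followed by the Krylov--Bogolyubov
averaging, gives (iii). The lemma extends the explicit coupling that
\cite{GLW} builds from two permutations in the proof of (i). Its first step,
passing from near independence to independence, is familiar from Ornstein's
theory.

The second argument treats zero entropy. We predict the values of a coupling on
a list of sets, one at a time, and the entropy of $T$ bounds the total error.
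This is the multiplicative weights method of learning theory \cite{LW}, in a form
close to that of Hardt and Rothblum \cite{HR}. The nearest dynamical result is
the theorem of Glasner and Weiss \cite{GW} that zero topological entropy passes
to the induced map on probability measures. They gave one proof by quasi-factors
and one by a combinatorial lemma on linear maps from $\ell_1$ to $\ell_\infty$;
see \cite{KL} and \cite{HW} for later developments of the second. Recently Xie,
Chen and Zhou \cite{XCZ} gave a proof by empirical measures and Hoeffding's
inequality. These counting arguments start from a bound on the number of orbit
segments. Ours starts from Shannon entropy itself, so it needs no topological
model and no selection of typical names.

The third argument treats positive entropy. We write down the required couplings
as Riesz products, a classical device of harmonic analysis, with martingale
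differences in place of lacunary characters.

The theorem of \cite{GLW} that contains (iii) also has a supplement on Bernoulli
shifts, obtained there from theorems of Ornstein and Thouvenot. It is not needed
for Theorem~\ref{main}, but we include a direct proof as
Proposition~\ref{bern}. Thus Theorems 4, 5, 7 and 8 of the arXiv version of
\cite{GLW} are all reproved. The other topics of that paper, such as rigidity,
distality and universality, are not discussed.

\section{Couplings and a gluing lemma}

The space $C_2(\mu)$ carries the weakest topology in which the functions
$\rho\mapsto\rho(A\times B)$, $A,B\in\cb$, are continuous. It is compact and
metrizable, and $\wT$ is an affine homeomorphism with
$\wT\rho(A\times B)=\rho(T^{-1}A\times T^{-1}B)$.

Partitions are finite and measurable, and their null atoms are discarded. For a
partition $\alpha$ put
$$
d_\alpha(\rho,\sigma)=\max_{A,B\in\alpha}|\rho(A\times B)-\sigma(A\times B)|.
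$$
The balls of these pseudometrics centered at $\rho$ form a basis of neighborhoods
of $\rho$. Every coupling satisfies
\begin{equation}\label{approx}
|\rho(A\times B)-\rho(A'\times B')|\le\mu(A\triangle A')+\mu(B\triangle B'),
\end{equation}
so we still have a basis if the atoms of $\alpha$ are required to lie in a given
algebra generating $\cb$. Likewise
$|\int f\ot g\,d\rho|\le\|f\|_2\|g\|_2$, and approximation by simple functions
shows that $\rho\mapsto\int f\ot g\,d\rho$ is continuous for all
$f,g\in L^2(\mu)$.

We measure the dependence of two partitions by
$$
D(\alpha,\beta)=\sum_{A\in\alpha,\,B\in\beta}|\mu(A\cap B)-\mu(A)\mu(B)|.
$$

\begin{Lemma}[Gluing]\label{glue}
Assume that $\mu$ is non-atomic. For any partitions $\alpha,\beta$ and any
$\rho,\sigma\in C_2(\mu)$ there is $\tau\in C_2(\mu)$ with
$$
d_\alpha(\tau,\rho)\le 2D(\alpha,\beta)\qquad\text{and}\qquad
d_\beta(\tau,\sigma)=0.
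$$
\end{Lemma}

\begin{proof}
Inside each $B\in\beta$, remove the excess from those sets $A\cap B$ whose
measure exceeds $\mu(A)\mu(B)$, and use it to fill up the others. This produces a
partition $\{A^*:A\in\alpha\}$ with
$$
\mu(A^*\cap B)=\mu(A)\mu(B),\qquad \mu(A\triangle A^*)\le D(\alpha,\beta).
$$
Writing $\mu_E$ for $\mu$ conditioned on $E$, set
$$
\tau=\sum_{A_1,A_2\in\alpha}\ \sum_{B_1,B_2\in\beta}
\rho(A_1\times A_2)\,\sigma(B_1\times B_2)\;
\mu_{A_1^*\cap B_1}\ot\mu_{A_2^*\cap B_2}.
$$
Each marginal of $\tau$ equals $\sum_{A,B}\mu(A)\mu(B)\mu_{A^*\cap B}=\mu$.
Moreover $\tau(B_1\times B_2)=\sigma(B_1\times B_2)$ and
$\tau(A_1^*\times A_2^*)=\rho(A_1\times A_2)$. Now apply \eqref{approx} to
$\tau$.
\end{proof}

We will use the lemma only for weakly mixing $T$, and then its hypothesis costs
nothing. Indeed, for an atom $A$ of $\mu$ the number $\mu(A\cap T^{-n}A)$ is $0$
or $\mu(A)$, and it can approach $\mu(A)^2$ only if $\mu(A)=1$. In that case
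$C_2(\mu)$ is a single point and there is nothing to prove.

\section{Weak mixing and transitivity}

Recall that $T$ is weakly mixing if and only if it has no non-constant
eigenfunction, and if and only if the Ces\`aro averages of
$D(\alpha,T^{-n}\alpha)$ tend to $0$ for every partition $\alpha$. The lens is
\emph{topologically weakly mixing} if $\wT\times\wT$ is transitive; this implies
that $\wT$ is transitive.

\begin{proof}[Proof of Theorem~\ref{main}(i)]
Suppose that $T$ is weakly mixing, and let $U_1,U_2,V_1,V_2$ be non-empty open
subsets of $C_2(\mu)$. Choose $\rho_i\in U_i$, $\sigma_i\in V_i$, a partition
$\alpha$ and $\vep>0$ so that each of the four sets contains the $d_\alpha$-ball
of radius $\vep$ about its chosen point. Take $n\ge1$ with
$2D(\alpha,T^{-n}\alpha)<\vep$. Lemma~\ref{glue}, applied to $\alpha$,
$T^{-n}\alpha$, $\rho_i$ and $\wT^{-n}\sigma_i$, gives $\tau_i$ with
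$$
d_\alpha(\tau_i,\rho_i)<\vep,\qquad d_\alpha(\wT^n\tau_i,\sigma_i)=0.
$$
Hence $\tau_i\in U_i\cap\wT^{-n}V_i$ for $i=1,2$, and $\wT$ is topologically
weakly mixing.

Suppose next that $T$ is not weakly mixing, and let $f$ be a non-constant
eigenfunction. Its eigenvalue has modulus one, so the continuous function
$\rho\mapsto\int f\ot\bar f\,d\rho$ is $\wT$-invariant. It equals
$\int|f|^2d\mu$ at the diagonal coupling, and it takes the smaller value
$|\int f\,d\mu|^2$ at $\mu\ot\mu$. So $\wT$ is not transitive.
\end{proof}

\begin{Remark}
If $T$ is mixing then every large $n$ will do, so $\wT$ is topologically mixing,
as is also observed in \cite{GLW}.
\end{Remark}

\section{Density of periodic points}

\subsection{$K$-automorphisms}

Recall that $T$ is a \emph{$K$-automorphism} if there is a $\sigma$-algebra
$\ck\subset\cb$ such that $T^{-1}\ck\subset\ck$, the algebra
$\bigcup_m T^m\ck$ generates $\cb$, and $\bigcap_n T^{-n}\ck$ is trivial. Such an
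automorphism is mixing.

\begin{proof}[Proof of Theorem~\ref{main}(iii)]
By (i) the lens is transitive. It remains to find a periodic point in the closed
convex set
$$
W=\{\tau\in C_2(\mu):d_\alpha(\tau,\rho)\le\vep\},
$$
where $\rho\in C_2(\mu)$, $\vep>0$ and $\alpha\subset T^m\ck$ are given.
Replacing $\ck$ by $T^m\ck$, we may assume that $\alpha\subset\ck$. For every
partition $\beta\subset T^{-n}\ck$,
$$
D(\alpha,\beta)\le\sum_{A\in\alpha}
\big\|E(1_A\mid T^{-n}\ck)-\mu(A)\big\|_1 .
$$
By the reverse martingale theorem we can fix $n\ge1$ for which the right side is
at most $\vep/2$.

We claim that for each $N\ge1$ there is a coupling $\rho_N$ with
\begin{equation}\label{stay}
\wT^{jn}\rho_N\in W\qquad\text{for }0\le j<N.
\end{equation}
Take $\rho_1=\rho$. Given $\rho_N$, let $\rho_{N+1}$ be the coupling that
Lemma~\ref{glue} provides for $\alpha$, $\rho$ and
$$
\beta=\bigvee_{j=1}^{N}T^{-jn}\alpha\subset T^{-n}\ck,\qquad
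\sigma=\wT^{-n}\rho_N .
$$
Then $\rho_{N+1}\in W$. For $1\le j\le N$ the couplings $\wT^{jn}\rho_{N+1}$ and
$\wT^{(j-1)n}\rho_N$ agree on $\alpha\times\alpha$, so the former also lies in
$W$. This proves the claim.

By \eqref{stay} the average $\frac1N\sum_{j<N}\wT^{jn}\rho_N$ belongs to $W$, and
$\wT^n$ changes its value on any set by at most $1/N$. Every limit point of these
averages therefore lies in $W$ and is fixed by $\wT^n$.
\end{proof}

\subsection{A supplement on Bernoulli shifts}

For $S\in\Aut(\mu)$ let $\Delta_S$ be the image of $\mu$ under
$x\mapsto(x,Sx)$. The weak topology of $\Aut(\mu)$ is the one induced by the
embedding $S\mapsto\Delta_S$. The proof below is a version of the usual matching
argument for the weak density of a full group.

\begin{Prop}[\cite{GLW}]\label{bern}
Let $T$ be the shift on $(X,\mu)=(Y,\nu)^\Z$. The couplings $\Delta_S$ for which
$S$ commutes with a positive power of $T$ are dense in $C_2(\mu)$. In particular
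these $S$ are dense in $\Aut(\mu)$.
\end{Prop}

\begin{proof}
Fix $\rho\in C_2(\mu)$, $0<\vep<1$ and a partition $\alpha=\{A_1,\dots,A_k\}$,
$k\ge2$, that depends only on the coordinates in an interval $I$ of length $m$.
Put $p_{ab}=\rho(A_a\times A_b)$ and regard $\alpha$ as a partition of $Z=Y^I$.
Each point of $Z^N$ then has a name $w\in\{1,\dots,k\}^N$, which we index by
$\Z/N\Z$. Call $w$ \emph{good} if every letter $a$ occurs in it at least
$(1-\vep)N\mu(A_a)$ times. By the law of large numbers there is a prime
$N>1/\vep$ for which the points with good names have measure at least $1-\vep$.

Let $r_{ab}=\lfloor(1-\vep)Np_{ab}\rfloor$. In a good name $w$ the letter $a$
occurs at least $\sum_b r_{ab}$ times and at least $\sum_b r_{ba}$ times. Hence
there is a permutation $\pi_w$ of $\Z/N\Z$ which, for all $a,b$, sends at least
$r_{ab}$ positions carrying $a$ to positions carrying $b$.

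Let $R$ be the cyclic shift $(Rz)_i=z_{i+1}$ of $Z^N$, and let $F_w$ be the set
of points with name $w$. A good name is not constant and $N$ is prime, so the $N$
sets $R^iF_w$ are disjoint. They have equal measure, and on $R^iF_w$ the zeroth
coordinate lies in $A_{w_i}$. Choose one $w$ from each rotation class of good
names, and define an automorphism $S_0$ of $Z^N$ to be $R^{\pi_w(i)-i}$ on
$R^iF_w$ and the identity elsewhere.

Identify $X$ with $(Z^N)^\Z$ by cutting $\Z$ into intervals of length $mN$, one
of which begins with $I$, and let $S$ act as $S_0$ on every factor. Then $S$
commutes with $T^{mN}$, and
$$
\Delta_S(A_a\times A_b)\ge(1-\vep)\,r_{ab}/N\ge p_{ab}-3\vep .
$$
The numbers $\Delta_S(A_a\times A_b)$ and the numbers $p_{ab}$ both sum to $1$,
so $d_\alpha(\Delta_S,\rho)\le3k^2\vep$.
\end{proof}

\section{The entropy of the lens}

Let $\sep(\alpha,\vep,n)$ be the largest size of a set of couplings in which any
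two distinct members $\rho,\rho'$ satisfy
$d_\alpha(\wT^j\rho,\wT^j\rho')\ge\vep$ for some $0\le j<n$. By compactness the
pseudometrics $d_\alpha$ define the uniform structure of $C_2(\mu)$, so Bowen's
definition of entropy reads
$$
\htop(\wT)=\sup_{\alpha,\,\vep}\ \limsup_{n\to\infty}
\frac1n\log\sep(\alpha,\vep,n).
$$

\subsection{Zero entropy}

The next lemma encodes a coupling by the rounded errors made in predicting it.
As usual, $H(\gamma)=-\sum_{C\in\gamma}\mu(C)\log\mu(C)$.

\begin{Lemma}\label{predict}
Let $\gamma$ be a partition, let $E_1,\dots,E_N$ be unions of atoms of
$\gamma\times\gamma$, and let $\vep>0$. To each $\rho\in C_2(\mu)$ one can assign
a vector $s\in\Z^N$ with
$$
\sum_{i=1}^N s_i^2\le\frac{2H(\gamma)}{\vep^2},
$$
in such a way that couplings with the same vector differ by less than $4\vep$ on
every $E_i$.
\end{Lemma}

\begin{proof}
We define $s$ together with strictly positive probability measures
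$\nu_1,\dots,\nu_{N+1}$ on the finite set $\gamma\times\gamma$, starting from
$\nu_1=\mu\ot\mu$. Given $\nu_i$, let $e_i=\rho(E_i)-\nu_i(E_i)$, let $s_i$ be
$e_i/(2\vep)$ rounded toward zero, and put
$$
\nu_{i+1}=(1+f_i)\,\nu_i,\qquad\text{where }
f_i=\vep s_i\big(1_{E_i}-\nu_i(E_i)\big).
$$
This is again a strictly positive probability measure, because
$\int f_i\,d\nu_i=0$ and $|f_i|\le\vep|s_i|\le\frac12$. The vector $s$ alone
determines all the $\nu_i$, and $\rho(E_i)$ differs from $\nu_i(E_i)+2\vep s_i$
by less than $2\vep$. This gives the last assertion.

Now consider
$$
L_i=-\sum_{C\in\gamma\times\gamma}\rho(C)\log\nu_i(C)\ \ge\ 0 .
$$
Since both marginals of $\rho$ are $\mu$, we have $L_1=2H(\gamma)$. Since
$\log(1+x)\ge x-x^2$ for $|x|\le\frac12$, and $s_ie_i\ge2\vep s_i^2$, we have
$$
L_i-L_{i+1}=\int\log(1+f_i)\,d\rho\ \ge\ \vep s_ie_i-\vep^2s_i^2\ \ge\
\vep^2s_i^2 .
$$
Summing over $i$ completes the proof.
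\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii) when $h(T)=0$]
Let $\alpha$ have $k$ atoms. Apply Lemma~\ref{predict} to
$\gamma_n=\bigvee_{j=0}^{n-1}T^{-j}\alpha$ and the $N=k^2n$ sets
$T^{-j}A\times T^{-j}B$, where $A,B\in\alpha$ and $0\le j<n$. It shows that
$\sep(\alpha,4\vep,n)$ is at most the number of $s\in\Z^N$ with
$\sum s_i^2\le M$, where $M=2H(\gamma_n)/\vep^2$. For any $0<q\le\frac12$ this
number is at most
$$
\sum_{s\in\Z^N}q^{\,\sum s_i^2-M}
=q^{-M}\Big(\sum_{l\in\Z}q^{\,l^2}\Big)^{N}\le q^{-M}(1+4q)^N .
$$
As $h(T)=0$ we have $M=o(n)$, and therefore
$$
\limsup_{n\to\infty}\frac1n\log\sep(\alpha,4\vep,n)\le4k^2q .
$$
Let $q\to0$.
\end{proof}

\subsection{Positive entropy}

\begin{proof}[Proof of Theorem~\ref{main}(ii) when $h(T)>0$]
Every partition is a join of two-set partitions, and $h(T,\cdot)$ is subadditive.
So some $\xi=\{A,A^c\}$ satisfies $H(\xi\mid\cf)=h(T,\xi)>0$, where
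$\cf=\bigvee_{j\ge1}T^{-j}\xi$. Put
$$
u=1_A-E(1_A\mid\cf),\qquad u_j=u\circ T^j .
$$
Then $|u|\le1$, and $c=(\int u^2d\mu)^2$ is positive because $A\notin\cf$. We
have $E(u_j\mid T^{-j}\cf)=0$, while $u_l$ is $T^{-j}\cf$-measurable for $l>j$.
Consequently:
\begin{itemize}
\item[$(*)$] a product of functions $u_j$ in which the smallest index occurs
exactly once has integral zero.
\end{itemize}

For $t=(t_0,\dots,t_{n-1})\in[0,1]^n$ let $\rho_t$ be the measure whose density
with respect to $\mu\ot\mu$ is
$$
\prod_{j=0}^{n-1}\big(1+t_j\,u_j(x)u_j(y)\big)
=\sum_{F\subset\{0,\dots,n-1\}}t_F\,u_F(x)u_F(y).
$$
Here $t_F=\prod_{j\in F}t_j$ and $u_F=\prod_{j\in F}u_j$. The density is
non-negative, and by $(*)$ its integral in either variable is $1$. Thus
$\rho_t\in C_2(\mu)$.

Consider the continuous function $\phi(\rho)=\int u\ot u\,d\rho$. For $0\le j<n$,
$$
\phi(\wT^j\rho_t)=\int u_j\ot u_j\,d\rho_t
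=\sum_F t_F\Big(\int u_ju_F\,d\mu\Big)^2 .
$$
By $(*)$ only the sets $F$ with smallest element $j$ contribute. All terms are
non-negative, and $F=\{j\}$ contributes $ct_j$. Hence
\begin{equation}\label{triangular}
\phi(\wT^j\rho_t)=t_j\,c_j(t_{j+1},\dots,t_{n-1})\qquad\text{with }c_j\ge c .
\end{equation}

Fix $m\ge1$. Let $t\ne t'$ belong to $\{0,\frac1m,\dots,1\}^n$, and let $j$ be
the largest index at which they differ. By \eqref{triangular},
$$
|\phi(\wT^j\rho_t)-\phi(\wT^j\rho_{t'})|\ge c/m .
$$
Since $\phi$ is uniformly continuous, there are $\alpha$ and $\vep>0$,
independent of $n$, with $\sep(\alpha,\vep,n)\ge(m+1)^n$. So
$\htop(\wT)\ge\log(m+1)$ for every $m$.
\end{proof}

This completes the proof of Theorem~\ref{main}. We end with two comments on the
methods.

\begin{Remark}
Solving \eqref{triangular} for $t_{n-1},t_{n-2},\dots,t_0$ in turn shows that
$(\phi(\wT^j\rho))_{0\le j<n}$ takes every value in $[0,c]^n$. Let $\psi$ be
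$\phi$ truncated to $[0,c]$. By compactness,
$\rho\mapsto(\psi(\wT^j\rho))_{j\in\Z}$ maps $C_2(\mu)$ onto $[0,c]^\Z$. So
whenever $h(T)>0$, the shift on the Hilbert cube is a topological factor of the
lens.
\end{Remark}

\begin{Remark}
The paper \cite{GLW} closes by asking for a zero entropy system whose lens is a
$P$-system. Our proof of (iii) cannot supply one. If $h(T)=0$ then $\alpha$ is
measurable with respect to $\bigvee_{j\ge1}T^{-jn}\alpha$ for every $n$, so the
near independence on which \eqref{stay} rests fails for each non-trivial
$\alpha$.
\end{Remark}

\end{document}
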